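\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\Var}{\operatorname{Var}}

\title{Shadows of 0/1-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Let $H(d)$ be the largest number of vertices in a planar projection of a polytope with
 vertices in $\{0,1\}^d$.
 This number was known to have order at least $2^{d/3}$ and at most $2^{2d/3}$.
 We show that neither bound is sharp, by proving that
 $2^{d/3+d^{1/14}}\leq H(d)\leq 2^{0.56d}$ for all large $d$.
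 The upper bound comes from comparing one value of a multilinear polynomial with its sixth
 moment on the torus.
 The lower bound comes from subset sums that are biased, modulo many primes at once,
 towards the points of a parabola.
 The exponential growth rate of $H(d)$ remains undetermined.
\end{abstract}

\maketitle

\section*{Introduction}

A 0/1-polytope in $\bR^d$ may have $2^d$ vertices, but most of these cease to be vertices
when the polytope is projected to a plane.
The ones that survive are the optimal solutions encountered as a linear objective function
rotates in that plane.
Their number governs the worst case of parametric combinatorial optimization and of the
shadow pivot rule for the simplex method~\cite{BDKS}.
The 0/1-polytopes are also the Newton polytopes of multilinear polynomials, and their planar
images, or shadows, are used in the study of lower bounds for arithmetic
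circuits~\cite{HY,KPTT}.

The problem of estimating the largest number $H(d)$ of vertices of such a shadow goes back to
Kortenkamp, Richter-Gebert, Sarangarajan, and Ziegler~\cite{KRSZ}, who in 1997 gave a lower
bound of order $2^{d/3}$.
Eisenbrand, Pach, Rothvo\ss, and Sopher~\cite{EPRS} bounded the convexly independent subsets
of a sum of two planar sets.
Dividing the $d$ coordinates into two halves, as was done by Koiran, Portier, Tavenas, and
Thomass\'e~\cite{KPTT}, turns their result into the bound $H(d)=O(2^{2d/3})$.
B\'{\i}lka et al.~\cite{BBFKOTT} showed that the estimate for two sets is sharp and asked
about sums of many sets.
The determination of $H(d)$ is the case of their question in which every summand has two
points.
We know of no improvement to the order of either bound for $H(d)$.

We improve both, showing that for all sufficiently large $d$,
\[
   2^{d/3+d^{1/14}}\ \leq\ H(d)\ \leq\ 2^{0.56\,d}\,.
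\]
Thus the earlier upper bound is too large by an exponential factor, and the earlier lower
bound is too small by a superpolynomial factor.
This falls short of finding the exponential growth rate of $H(d)$.

For the upper bound, we encode vertices of a shadow as the terms of a multilinear polynomial.
The value of this polynomial at $(1,\dotsc,1)$ counts the vertices, while its sixth moment
counts additive relations among them.
The geometric input is the recent theorem of Cushman, Demeter, and Wu~\cite{CDW} that points
on a convex curve satisfy few such relations.
For the lower bound, we use that one in every $p$ integer points of the standard parabola lies
in a fixed sublattice of index $p^3$.
Subset sums that favor this sublattice gain a factor slightly larger than one, and the
factors for different primes multiply.
Accumulating a gain over many primes is a classical idea, seen in Erd\H{o}s's construction
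for unit distances~\cite{Er46} and more recently in~\cite{CMPSY}.

Section~\ref{Sec:Sums} restates the problem in terms of subset sums, and
Section~\ref{Sec:Energy} recalls what we need about additive energy.
The upper bound is Theorem~\ref{Thm:upper} in Section~\ref{Sec:Upper}.
In Section~\ref{Sec:Lower} we deduce the lower bound, Theorem~\ref{Thm:lower}, from two
results on subset sums in finite groups, Theorems~\ref{Thm:transfer} and~\ref{Thm:local}.

\section{Polytopes and subset sums}\label{Sec:Sums}

We fix notation and record two elementary facts.
All logarithms are to base $2$.

\subsection{Shadows}
A \emph{0/1-polytope} in $\bR^d$ is the convex hull of a subset of $\{0,1\}^d$.
A \emph{shadow} of a polytope is its image under a linear map to $\bR^2$.
Write $H(d)$ for the largest number of vertices of a shadow of a 0/1-polytope in $\bR^d$.
A finite subset of $\bR^2$ is \emph{convexly independent} if each of its points is a vertex
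of its convex hull.

Let $g=(g_1,\dotsc,g_d)$ be a list of elements of an abelian group, with repetitions allowed.
For $\alpha\in\bZ^d$, set $\alpha\cdot g:=\alpha_1g_1+\dotsb+\alpha_dg_d$.
The \emph{subset sums} of $g$ form the set
\[
   \Sigma(g)\ :=\ \{\alpha\cdot g \::\: \alpha\in\{0,1\}^d\}\,.
\]
Every linear map $\bR^d\to\bR^2$ is $\alpha\mapsto\alpha\cdot g$ for some list $g$ of
vectors in $\bR^2$, and the vertices of the corresponding shadow of a 0/1-polytope form a
convexly independent subset of $\Sigma(g)$.
Conversely, given a convexly independent set $V\subset\Sigma(g)$, choose one preimage in
$\{0,1\}^d$ for each point of $V$.
The convex hull of these preimages has a shadow with vertex set $V$.
As we may always append a zero vector to $g$, we obtain the following.

\begin{lemma}\label{L:sums}
 The number $H(d)$ is the largest size of a convexly independent subset of $\Sigma(g)$, as
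 $g$ ranges over the lists of $d$ vectors in $\bR^2$.
 It is a nondecreasing function of $d$.
\end{lemma}

\begin{example}\label{Ex:parabola}
 Set $\gamma(x):=(x,x^2)$.
 Every finite set of points on this parabola is convexly independent.
 Let $g$ consist of the $3k$ vectors $(2^i,0)$ for $0\leq i<k$ and $(0,2^j)$ for
 $0\leq j<2k$.
 Binary expansion shows that $\gamma(x)\in\Sigma(g)$ for $x=0,\dotsc,2^k-1$.
 This gives the known bound $H(d)\geq 2^{\lfloor d/3\rfloor}$; compare~\cite{KRSZ,KPTT}.
 \hfill\qed
\end{example}

\subsection{Random subset sums}
The subset sums of a random list in a finite group are pairwise independent once they are
given a common random shift.
This standard fact, used for instance by Impagliazzo and Naor~\cite{IN}, has the following
consequence.

\begin{lemma}\label{L:hit}
 Let $G$ be a finite abelian group, let $v\in G$, and suppose that $\sA\subset\{0,1\}^n$
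 has at least $|G|$ elements.
 Choose $k_0\in G$ and $k\in G^n$ independently and uniformly at random.
 With probability at least $1/2$, there is some $\alpha\in\sA$ with $k_0+\alpha\cdot k=v$.
\end{lemma}

\begin{proof}
 If $\alpha\neq\beta$ lie in $\sA$, then $\alpha-\beta$ has a coordinate equal to $\pm1$,
 so $(\alpha-\beta)\cdot k$ is uniform on $G$.
 Also, $k_0+\alpha\cdot k$ is uniform on $G$ and independent of $k$.
 Hence $k_0+\alpha\cdot k$ and $k_0+\beta\cdot k$ are independent and uniform.
 The number $Z$ of solutions $\alpha\in\sA$ therefore has mean $\mu=|\sA|/|G|\geq1$, and
 $\bE Z^2\leq\mu^2+\mu$.
 By the Cauchy--Schwarz inequality, the probability that $Z>0$ is at least
 $\mu^2/(\mu^2+\mu)\geq 1/2$.
\end{proof}

\section{Additive energy and convex curves}\label{Sec:Energy}

The \emph{threefold additive energy} of a finite subset $Y$ of a real vector space is
\[
   J(Y)\ :=\ \#\{(y_1,\dotsc,y_6)\in Y^6 \::\: y_1+y_2+y_3=y_4+y_5+y_6\}\,.
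\]
It is at least $|Y|^3$.
A linear map $\pi$ sends solutions of this equation to solutions, so
\begin{equation}\label{Eq:monotone}
   J(Y)\ \leq\ J(\pi(Y))\qquad\mbox{whenever $\pi$ is injective on $Y$}\,,
\end{equation}
with equality when $\pi$ is invertible.
On a strictly convex curve, the energy is nearly as small as possible.

\begin{theorem}[Cushman, Demeter, and Wu~{\cite[Theorem 1.1]{CDW}}]\label{Thm:CDW}
 For every $\epsilon>0$ there is a constant $C_\epsilon$ such that
 $J(W)\leq C_\epsilon|W|^{3+\epsilon}$ for every strictly convex function
 $\varphi\colon\bR\to\bR$ and every finite subset $W$ of its graph.
\end{theorem}

The constant depends neither on $\varphi$ nor on the spacing of the points of $W$.
We need this uniformity, since the projection defining a shadow is arbitrary.

Let $V\subset\bR^2$ be convexly independent.
After a rotation, its points have distinct first coordinates.
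Each lies on the lower or the upper boundary of the convex hull, so after a reflection we may
assume that the set $W$ of points on the lower boundary has $|W|\geq|V|/2$.
List these as $(s_1,y_1),\dotsc,(s_r,y_r)$ with $s_1<\dotsb<s_r$.
The slopes between consecutive points strictly increase, and for small $\eta>0$ the same
holds for the points $(s_i,y_i-\eta s_i^2)$.
These latter points lie on the graph of a convex piecewise linear function
$\psi\colon\bR\to\bR$.
Then $W$ lies on the graph of the strictly convex function $\psi(s)+\eta s^2$, and
Theorem~\ref{Thm:CDW} applies.

\begin{lemma}\label{L:half}
 Every convexly independent set $V\subset\bR^2$ has a subset $W$ with $|W|\geq|V|/2$ such
 that $J(W)\leq C_\epsilon|W|^{3+\epsilon}$ for all $\epsilon>0$.
\end{lemma}

\section{Shadows via evaluation}\label{Sec:Upper}

We bound the energy of a subset of $\{0,1\}^d$ from below and compare the result with
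Lemma~\ref{L:half}.
Let $\bT\subset\bC$ be the unit circle with its uniform probability measure.
For $f\in\bC[z_1,\dotsc,z_d]$, set
\[
   \|f\|\ :=\ \Bigl(\int_{\bT^d}|f|^6\Bigr)^{1/6}\,.
\]
If $f=\sum_{\alpha\in\sA}z^\alpha$, then expanding $f^3\overline{f}{}^3$ and using the
orthogonality of monomials gives
\begin{equation}\label{Eq:moment}
   f(1,\dotsc,1)\ =\ |\sA|\qquad\mbox{and}\qquad \|f\|^6\ =\ J(\sA)\,.
\end{equation}

Consider first a polynomial $a+bz$ in one variable.
Rotating and reflecting the circle shows that its norm equals that of $|a|+|b|z$ and that of
$|b|+|a|z$.
The sum of these two polynomials is $(|a|+|b|)(1+z)$, so the triangle inequality gives
\[
   2\,\|a+bz\|\ \geq\ (|a|+|b|)\,\|1+z\|\ \geq\ |a+b|\,\|1+z\|\,.
\]
Since $\|1+z\|^6=1^2+3^2+3^2+1^2=20$, we have
\begin{equation}\label{Eq:one}
   \int_{\bT}|a+bz|^6\ \geq\ \frac{5}{16}\,|a+b|^6\,.
\end{equation}
Now let $f$ be \emph{multilinear}, that is, of degree at most one in each variable.
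Applying~\eqref{Eq:one} to the variable $z_d$, with the others held fixed, and then
integrating, gives
\[
   \int_{\bT^d}|f|^6\ \geq\ \frac{5}{16}\int_{\bT^{d-1}}|f(z_1,\dotsc,z_{d-1},1)|^6\,.
\]
By induction we obtain the following inequality, which is of the kind introduced by
Nikol'ski\u{\i}~\cite{Ni51}.

\begin{lemma}\label{L:evaluate}
 If $f\in\bC[z_1,\dotsc,z_d]$ is multilinear, then
 $|f(1,\dotsc,1)|^6\leq(16/5)^d\,\|f\|^6$.
\end{lemma}

\begin{theorem}\label{Thm:upper}
 For every $0<\epsilon<3$ and every $d$,
 \[
    H(d)\ \leq\ 2\Bigl(C_\epsilon\,\bigl(\tfrac{16}{5}\bigr)^d\Bigr)^{1/(3-\epsilon)}\,.
 \]
 Consequently,
 \[
    \limsup_{d\to\infty}\frac{\log H(d)}{d}\ \leq\ \frac13\log\frac{16}{5}\ =\ 0.5593\dots\,,
 \]
 and $H(d)\leq 2^{0.56d}$ for all sufficiently large $d$.
\end{theorem}

\begin{remark}
 Let $f$ be a multilinear polynomial in $d$ variables over any field, and substitute a
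 monomial in $X$ and $Y$ for each variable.
 Whatever cancellation occurs, the exponents of the resulting polynomial are subset sums of
 the exponents of these $d$ monomials.
 By Lemma~\ref{L:sums}, Theorem~\ref{Thm:upper} also bounds the number of vertices of its
 Newton polygon.
 \hfill\qed
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{Thm:upper}$]
 By Lemma~\ref{L:sums}, there is a list $g$ of $d$ vectors in $\bR^2$ and a convexly
 independent set $V\subset\Sigma(g)$ with $|V|=H(d)$.
 Take $W\subset V$ as in Lemma~\ref{L:half}.
 Choose $\sA\subset\{0,1\}^d$ so that $\alpha\mapsto\alpha\cdot g$ is a bijection from $\sA$
 to $W$.
 Lemma~\ref{L:evaluate}, together with~\eqref{Eq:moment} and~\eqref{Eq:monotone}, gives
 \[
    |W|^6\ =\ |\sA|^6\ \leq\ \bigl(\tfrac{16}{5}\bigr)^d J(\sA)
     \ \leq\ \bigl(\tfrac{16}{5}\bigr)^d J(W)
     \ \leq\ \bigl(\tfrac{16}{5}\bigr)^d\, C_\epsilon\,|W|^{3+\epsilon}\,.
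 \]
 The first statement follows because $H(d)\leq 2|W|$.
 For the others, let $d\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{example}
 For $f=(1+z_1)\dotsb(1+z_d)$ we have $f(1,\dotsc,1)^6=64^d$ and $\|f\|^6=20^d$.
 Thus the constant $16/5$ in Lemma~\ref{L:evaluate} cannot be lowered.
 \hfill\qed
\end{example}

\section{Shadows via congruences}\label{Sec:Lower}

In Example~\ref{Ex:parabola} the subset sums are all the lattice points of a rectangle.
A convex lattice polygon of area $A$ has $O(A^{1/3})$ vertices~\cite{Ja26,An63}, so no
construction of that kind can improve upon $2^{d/3}$ by more than a constant factor.
We instead spread the subset sums thinly over a larger rectangle, concentrating them in
residue classes that the parabola visits often.

For a positive integer $m$, let
\[
   G_m\ :=\ \bZ/m\bZ\,\times\,\bZ/m^2\bZ\,,
\]
a quotient of $\bZ^2$ of order $m^3$.
We also write $\gamma(x)$ for the class of $(x,x^2)$ in $G_m$.
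This class depends only on $x$ modulo $m^2$, and it is zero exactly when $m$ divides $x$.
Given a list $h$ of $n$ elements of $G_m$, its \emph{density} at $u\in G_m$ is
\begin{equation}\label{Eq:density}
   q_h(u)\ :=\ \frac{m^3}{2^n}\cdot\#\{\alpha\in\{0,1\}^n \::\: \alpha\cdot h=u\}\,.
\end{equation}
This function has mean $1$ and takes values in $[0,m^3]$.
The \emph{gain} of $h$ is
\begin{equation}\label{Eq:gain}
   \Gamma(h)\ :=\ \frac{1}{m^2}\sum_{x=0}^{m^2-1} q_h(\gamma(x))^{1/3}\,.
\end{equation}

Appending zeroes to a list changes neither its density nor its gain.
If $m$ and $m'$ are coprime, then the Chinese remainder theorem identifies $G_{mm'}$ with
$G_m\times G_{m'}$, compatibly with reduction from $\bZ^2$.
Given lists $h$ in $G_m$ and $h'$ in $G_{m'}$, the list of all elements $(h_i,0)$ and
$(0,h'_j)$ has density $q_h(u)\,q_{h'}(u')$ at $(u,u')$.
For $x$ uniform modulo $(mm')^2$, the residues of $x$ modulo $m^2$ and modulo $(m')^2$ are
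independent and uniform.
Gains therefore multiply.

\begin{lemma}\label{L:product}
 Let $m$ and $m'$ be coprime, and let $h$ and $h'$ be lists in $G_m$ and $G_{m'}$ of
 lengths $n$ and $n'$.
 Then there is a list of length $n+n'$ in $G_{mm'}$ with gain $\Gamma(h)\,\Gamma(h')$.
\end{lemma}

Define the constant
\[
   \theta\ :=\ \Bigl(\log\frac83-\frac13\Bigr)^{-1}\ =\ 0.9244\dots\,,
\]
and note that $1-\theta>1/14$.
Of the next three theorems, the first converts gain into vertices, the second supplies gain
at every large prime, and the third combines them.

\begin{theorem}\label{Thm:transfer}
 Let $m$ be odd, and let $h$ be a list of $n\geq 6\log m+3$ elements of $G_m$.
 Then
 \[
    H\bigl(n+2\lceil\log(n+1)\rceil\bigr)\ \geq\ \frac{\Gamma(h)-1}{8n}\cdot 2^{n/3}\,.
 \]
\end{theorem}

\begin{theorem}\label{Thm:local}
 For every sufficiently large prime $p$, there is a list $h$ of at most $6\log p$ elements
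 of $G_p$ with
 \[
    \Gamma(h)\ \geq\ 1+\tfrac14\,p^{-\theta}\,.
 \]
\end{theorem}

\begin{theorem}\label{Thm:lower}
 There is a constant $c>0$ such that, for all sufficiently large $d$,
 \[
    \log H(d)\ \geq\ \frac d3+c\,\frac{d^{1-\theta}}{\log d}\,.
 \]
 In particular, $H(d)\geq 2^{d/3+d^{1/14}}$ for all sufficiently large $d$.
\end{theorem}

\begin{remark}
 By concavity, the mean of $q_h^{1/3}$ over the whole group $G_p$ is at most $1$.
 A gain larger than $1$ must therefore come from the uneven distribution of the parabola.
 A fraction $1/p$ of its points lie in the zero class.
 If a fraction $a$ of all subsets sum to zero, then that class contributes
 $p^{-1}(p^3a)^{1/3}=a^{1/3}$ to the gain, which is much more than $a$.
 We make $a$ large by listing each element together with its negative, and we keep the list
 long enough for the density to stay close to $1$ in most other classes.

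 A class of high density is reached by many subsets.
 In proving Theorem~\ref{Thm:transfer} we spend this surplus on a second, random congruence,
 so that the repeated sums spread out in the plane.
 The same trade between many representations and a random congruence underlies the knapsack
 algorithm of Howgrave-Graham and Joux~\cite{HGJ}.
 \hfill\qed
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{Thm:transfer}$]
 For an integer $0\leq j\leq\log m$, let $\phi_j$ be the fraction of residues $x$ modulo
 $m^2$ with $q_h(\gamma(x))\geq 8^j$.
 Every real number $y\in[0,m]$ satisfies
 \[
    y\ \leq\ 1+\sum_{\substack{0\leq j\leq\log m\\ 2^j\leq y}}2^j\,.
 \]
 Taking $y=q_h(\gamma(x))^{1/3}$ and averaging over $x$ gives
 $\Gamma(h)-1\leq\sum_j2^j\phi_j$.
 This sum has at most $n$ terms, so we may fix an index $j$ with
 \begin{equation}\label{Eq:level}
    2^j\phi_j\ \geq\ \frac{\Gamma(h)-1}{n}\,.
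 \end{equation}

 Let $S$ be the largest power of $2$ with $mS\leq 2^{n/3+j}$, and set $N:=mS$.
 Our hypothesis on $n$ is that $2^{n/3}\geq 2m^2$, so $S$ is a positive integer and
 \begin{equation}\label{Eq:N}
    m^2\ \leq\ 2^{n/3+j-1}\ <\ N\ \leq\ 2^{n/3+j}\,.
 \end{equation}
 Call an integer $x$ \emph{good} if $0\leq x<N$ and $q_h(\gamma(x))\geq 8^j$.
 Since $N\geq m^2$, the number of good integers is at least
 $\lfloor N/m^2\rfloor\, m^2\phi_j\geq N\phi_j/2$.
 For a good integer $x$, set
 \[
    \sA_x\ :=\ \{\alpha\in\{0,1\}^n \::\: \alpha\cdot h=\gamma(x)\mbox{ in }G_m\}\,.
 \]
 By~\eqref{Eq:density} and~\eqref{Eq:N},
 \[
    |\sA_x|\ \geq\ \frac{2^n\,8^j}{m^3}\ \geq\ S^3\ =\ |G_S|\,.
 \]

 Choose $k_0\in G_S$ and $k\in G_S^n$ at random.
 By Lemma~\ref{L:hit}, for each good $x$ there is, with probability at least $1/2$, some
 $\alpha\in\sA_x$ with $k_0+\alpha\cdot k=\gamma(x)$ in $G_S$.
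 We may therefore fix $k_0$ and $k$ so that such an $\alpha$ exists for every $x$ in a set
 $X$ of good integers with
 \begin{equation}\label{Eq:X}
    |X|\ \geq\ \frac{N\phi_j}{4}\ \geq\ \frac{2^j\phi_j}{8}\cdot2^{n/3}
     \ \geq\ \frac{\Gamma(h)-1}{8n}\cdot2^{n/3}\,.
 \end{equation}
 Here we used~\eqref{Eq:N} and~\eqref{Eq:level}.

 It remains to lift to the plane.
 As $m$ is odd, $G_N=G_m\times G_S$, and the integer points of the rectangle
 $R:=[0,N)\times[0,N^2)$ are a set of representatives for $G_N$.
 Let $g_0\in R$ represent $(0,k_0)$, and let $g_i\in R$ represent $(h_i,k_i)$ for
 $i=1,\dotsc,n$.
 For each $x\in X$ there is some $\alpha\in\{0,1\}^n$ such that
 $g_0+\sum_i\alpha_ig_i$ and $(x,x^2)$ have the same class in $G_N$.
 The first of these points lies in $(n+1)R$ and the second lies in $R$, so
 \[
    g_0+\sum_{i=1}^n\alpha_ig_i\ =\ (x,x^2)+(rN,\,sN^2)
 \]
 for some integers $0\leq r,s\leq n$.
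 Set $\ell:=\lceil\log(n+1)\rceil$, so that $r$ and $s$ have at most $\ell$ binary digits.
 Let $g$ be the list consisting of $g_1,\dotsc,g_n$ and the $2\ell$ vectors
 \[
    (-2^iN,\,0)\qquad\mbox{and}\qquad(0,\,-2^iN^2)\qquad\mbox{for }0\leq i<\ell\,.
 \]
 Then $(x,x^2)-g_0\in\Sigma(g)$ for every $x\in X$.
 These points are convexly independent, so the theorem follows from Lemma~\ref{L:sums}
 and~\eqref{Eq:X}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:local}$]
 Let $p$ be an odd prime, and set
 \[
    b\ :=\ \lceil\theta\log(2p^3)\rceil\,,\qquad a\ :=\ 2^{-b}\,,\qquad\mbox{and}\qquad
    L\ :=\ p^3\bigl(\tfrac38\bigr)^b\,.
 \]
 The definition of $\theta$ gives $(8/3)^b=2^{b/\theta}\,2^{b/3}\geq 2p^3a^{-1/3}$.
 We also have $p\leq 2^b\leq 4p^{3\theta}$.
 Thus
 \begin{equation}\label{Eq:parameters}
    L\ \leq\ \tfrac12a^{1/3}\,,\qquad a\ \leq\ \tfrac1p\,,\qquad\mbox{and}\qquad
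    a^{1/3}\ \geq\ 4^{-1/3}p^{-\theta}\ \geq\ \tfrac35\,p^{-\theta}\,.
 \end{equation}
 Choose $e=(e_1,\dotsc,e_b)\in G_p^b$ uniformly at random and let
 \[
    h\ :=\ (e_1,-e_1,\,e_2,-e_2,\,\dotsc,\,e_b,-e_b)\,.
 \]
 Its length is $2b\leq 4+6\theta\log p$, which is at most $6\log p$ when $p$ is large.

 The sum of a uniformly random subset of $h$ is $\sigma\cdot e$, where the coordinates of
 $\sigma\in\{-1,0,1\}^b$ are independent and take the values $-1,0,1$ with probabilities
 $\frac14,\frac12,\frac14$.
 Write $w(\sigma)$ for the probability of $\sigma$.
 Then $w(0)=a$ and $\sum_\sigma w(\sigma)^2=(3/8)^b$.
 In particular, for every choice of $e$,
 \begin{equation}\label{Eq:zero}
    q_h(0)\ \geq\ p^3a\,.
 \end{equation}

 Now fix a nonzero $u\in G_p$, and let $I_\sigma$ be the indicator of the event that
 $\sigma\cdot e=u$.
 We have
 \[
    q_h(u)\ =\ p^3\sum_{\sigma\neq0}w(\sigma)\,I_\sigma\,.
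 \]
 For $\sigma\neq0$ the element $\sigma\cdot e$ is uniform on $G_p$, so $\bE I_\sigma=p^{-3}$
 and $\bE\,q_h(u)=1-a$.
 Suppose that $\sigma$ and $\tau$ are nonzero and $\tau\neq\pm\sigma$.
 They are then not proportional, so the matrix with rows $\sigma$ and $\tau$ has a
 $2\times2$ minor equal to $\pm1$ or $\pm2$, say in columns $i$ and $i'$.
 This minor is a unit modulo $p^2$.
 With the other entries of $e$ held fixed, the map
 $(e_i,e_{i'})\mapsto(\sigma\cdot e,\,\tau\cdot e)$ is thus a bijection of $G_p^2$, which
 shows that $I_\sigma$ and $I_\tau$ are independent.
 In the remaining case, $I_\sigma I_{-\sigma}=0$ because $u\neq-u$.
 No covariance of distinct indicators is positive, and so
 \[
    \Var q_h(u)\ \leq\ p^6\sum_{\sigma\neq0}w(\sigma)^2\,p^{-3}\ \leq\ L\,.
 \]

 For $t=y^3$ with $y\geq0$, we have
 \[
    1+\frac{t-1}{3}-t^{1/3}\ =\ \frac{(y-1)^2(y+2)}{3}
    \ \leq\ \frac23\,(y-1)^2(y^2+y+1)^2\ =\ \frac23\,(t-1)^2\,.
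 \]
 Substituting $t=q_h(u)$ and taking expectations gives
 \begin{equation}\label{Eq:nonzero}
    \bE\,q_h(u)^{1/3}\ \geq\ 1-\frac a3-\frac23\,(a^2+L)\ \geq\ 1-a-L\,.
 \end{equation}

 In the average~\eqref{Eq:gain}, the class $\gamma(x)$ is zero for exactly a fraction $1/p$
 of the terms.
 Use~\eqref{Eq:zero} for those terms and~\eqref{Eq:nonzero} for the rest.
 With~\eqref{Eq:parameters}, this yields
 \begin{align*}
    \bE\,\Gamma(h)\ &\geq\ a^{1/3}+\bigl(1-\tfrac1p\bigr)(1-a-L)\\
      &\geq\ 1+a^{1/3}-L-a-\tfrac1p
      \ \geq\ 1+\tfrac{3}{10}\,p^{-\theta}-\tfrac2p\,.
 \end{align*}
 Since $\theta<1$, the right side is at least $1+\frac14p^{-\theta}$ for large $p$.
 Some choice of $e$ gives a gain at least as large as the expectation.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:lower}$]
 Let $d$ be large, set $n:=d-2\lceil\log(d+1)\rceil$, and let $m$ be the product of the
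 primes $p$ with $d/40<p\leq d/20$.
 Then $m$ is odd.
 The product of all primes up to $y$ is at most $4^y$~\cite[Ch.~XXII]{HW}, so
 $\log m\leq d/10$, and hence $6\log m+3\leq n$.
 By the prime number theorem, $m$ has at least $c_1d/\log d$ prime factors, for an absolute
 constant $c_1>0$.

 Apply Theorem~\ref{Thm:local} to each of these primes and combine the lists using
 Lemma~\ref{L:product}.
 The result has at most $6\log m$ elements, and appending zeroes gives a list $h$ of exactly
 $n$ elements of $G_m$.
 For an absolute constant $c_2>0$, it satisfies
 \[
    \log\Gamma(h)\ \geq\ \frac{c_1d}{\log d}\,\log\bigl(1+\tfrac14d^{-\theta}\bigr)
     \ \geq\ c_2\,\frac{d^{1-\theta}}{\log d}\,.
 \]
 In particular $\Gamma(h)\geq2$, so that $\Gamma(h)-1\geq\Gamma(h)/2$.
 As $n+2\lceil\log(n+1)\rceil\leq d$ and $H$ is nondecreasing,
 Theorem~\ref{Thm:transfer} gives
 \[
    \log H(d)\ \geq\ \frac n3+\log\Gamma(h)-\log(16n)
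     \ \geq\ \frac d3+c_2\,\frac{d^{1-\theta}}{\log d}-O(\log d)\,.
 \]
 This proves the first statement with $c=c_2/2$.
 The second follows because $1-\theta>1/14$.
\end{proof}

\begin{example}
 Gain occurs already for $p=3$.
 In $G_3=\bZ/3\bZ\times\bZ/9\bZ$, take
 \[
    h\ =\ \bigl((1,1),\,(2,1),\,(0,3),\,(0,-3)\bigr)\,.
 \]
 The table shows how many of the sixteen subsets of $h$ sum to each point of the parabola.
 \[
  \begin{array}{|c|c|c|c|c|c|c|c|}
   \hline
   x \bmod 9 & 0,3,6 & 1 & 8 & 2 & 4 & 5 & 7\\ \hline
   \gamma(x) & (0,0) & (1,1) & (2,1) & (2,4) & (1,7) & (2,7) & (1,4)\\ \hline
   \mbox{subsets} & 2 & 2 & 2 & 1 & 1 & 1 & 1\\ \hline
  \end{array}
 \]
 The density is $27/8$ for five residues $x$ and $27/16$ for the other four, so
 \[
    \Gamma(h)\ =\ \frac19\Bigl(5\cdot\frac32+4\cdot\Bigl(\frac{27}{16}\Bigr)^{1/3}\Bigr)
     \ =\ 1.362\dots\,.
 \]
 \hfill\qed
\end{example}

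\section{Conclusion}

Neither of the two earlier bounds gives the order of the largest shadow of a 0/1-polytope.
The ratio $H(d)/2^{2d/3}$ tends to zero exponentially fast, and the ratio $H(d)/2^{d/3}$
eventually exceeds $2^{d^{1/14}}$.
Every limit point of $\frac1d\log H(d)$ lies between $\frac13$ and
$\frac13\log\frac{16}{5}$.
Our construction does not raise the exponent $\frac13$, because the gain it guarantees at a
prime $p$ tends to $1$ as $p$ grows.
Whether $H(d)=2^{d/3+o(d)}$ is still open.

\begin{thebibliography}{99}

\bibitem{An63}
G.E. Andrews, \emph{A lower bound for the volume of strictly convex bodies with many boundary
lattice points}, Trans. Amer. Math. Soc. \textbf{106} (1963), 270--279.

\bibitem{BBFKOTT}
O.~B\'{\i}lka, K.~Buchin, R.~Fulek, M.~Kiyomi, Y.~Okamoto, S.~Tanigawa, and C.D. T\'oth,
\emph{A tight lower bound for convexly independent subsets of the Minkowski sums of planar
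point sets}, Electron. J. Combin. \textbf{17} (2010), Note 35.

\bibitem{BDKS}
A.~Black, J.~De Loera, S.~Kafer, and L.~Sanit\`a, \emph{On the simplex method for 0/1
polytopes}, {\tt arXiv:2111.14050}.

\bibitem{CMPSY}
E.~Croot, J.~Mao, C.~Pohoata, A.~Sheffer, and C.H. Yip, \emph{A combinatorial large sieve for
Sidon sets, distances, and norm forms}, {\tt arXiv:2606.17487}.

\bibitem{CDW}
A.~Cushman, C.~Demeter, and S.~Wu, \emph{Near optimal three-fold additive energy bound for
points on convex curves}, {\tt arXiv:2608.12316}.

\bibitem{EPRS}
F.~Eisenbrand, J.~Pach, T.~Rothvo\ss, and N.B. Sopher, \emph{Convexly independent subsets of
the Minkowski sum of planar point sets}, Electron. J. Combin. \textbf{15} (2008), Note 8.

\bibitem{Er46}
P.~Erd\H{o}s, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly \textbf{53}
(1946), 248--250.

\bibitem{HW}
G.H. Hardy and E.M. Wright, \emph{An introduction to the theory of numbers}, sixth ed.,
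Oxford University Press, 2008.

\bibitem{HGJ}
N.~Howgrave-Graham and A.~Joux, \emph{New generic algorithms for hard knapsacks}, Advances in
Cryptology, EUROCRYPT 2010, Lecture Notes in Comput. Sci., vol. 6110, Springer, 2010,
pp.~235--256.

\bibitem{HY}
P.~Hrube\v{s} and A.~Yehudayoff, \emph{Shadows of Newton polytopes}, 36th Computational
Complexity Conference, LIPIcs, vol. 200, 2021, pp.~9:1--9:23.

\bibitem{IN}
R.~Impagliazzo and M.~Naor, \emph{Efficient cryptographic schemes provably as secure as
subset sum}, J. Cryptology \textbf{9} (1996), 199--216.

\bibitem{Ja26}
V.~Jarn\'{\i}k, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. \textbf{24}
(1926), 500--518.

\bibitem{KPTT}
P.~Koiran, N.~Portier, S.~Tavenas, and S.~Thomass\'e, \emph{A $\tau$-conjecture for Newton
polygons}, Found. Comput. Math. \textbf{15} (2015), 185--197.

\bibitem{KRSZ}
U.H. Kortenkamp, J.~Richter-Gebert, A.~Sarangarajan, and G.M. Ziegler, \emph{Extremal
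properties of 0/1-polytopes}, Discrete Comput. Geom. \textbf{17} (1997), 439--448.

\bibitem{Ni51}
S.M. Nikol'ski\u{\i}, \emph{Inequalities for entire functions of finite degree and their
application in the theory of differentiable functions of several variables}, Trudy Mat. Inst.
Steklov. \textbf{38} (1951), 244--278.

\end{thebibliography}

\end{document}
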